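# Diffusion of the stochastic Klein-Gordon field on arbitrary spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fundamentally classical metric must fluctuate, and the Klein-Gordon equation driven by white noise is the simplest model of these fluctuations. Its covariance is known in closed form for a massless field in Minkowski space. In this article, we determine the location and leading strength of its singularities on every globally hyperbolic spacetime, for any mass, curvature coupling and initial surface. The elapsed time of the flat-space result is replaced by the affine length of null geodesics back to the initial surface, even in the presence of caustics. The covariance vanishes inside the lightcone precisely when Huygens' principle holds, and for the massive field in flat space we obtain it explicitly at all separations. We then show that the high-frequency spectrum is attained by almost every realisation of the noise, simultaneously for all smooth metrics and all locally integrable forces. Non-linearities of this kind therefore cannot soften the fluctuations. We conclude with implications for hybrid theories of gravity.

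## 1 Introduction

Whether gravity has to be quantised remains an experimental question. Classical-quantum (CQ) theories couple a classical metric consistently to quantum matter [2], at the price of diffusion in the gravitational field. The diffusion cannot be made small without increasing the decoherence of matter [3], so an understanding of the fluctuations translates into tests of the theory.

Oppenheim and Panella [1] studied these fluctuations through the stochastic Klein-Gordon equation. For a massless field in Minkowski space, at rest at $t=0$, they found

$$
\mathcal C(x,y)=\frac{D}{16\pi}\left(\frac{t+t'}{r}-1\right)\Theta(r-|t-t'|)\,\Theta(t+t'-r), \tag{1}
$$

where $t,t'$ are the times of the two events, $r$ is their distance and $D$ is the diffusion coefficient. They left the massive covariance as a set of oscillatory integrals. They also asked how far expansion and non-linearities could reduce the large fluctuations at short distances.

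Since then, Oppenheim and Sajjad [4] have identified the stochastic modes of linearised CQ gravity and computed the gravitational wave energy density on an FLRW background. Hirotani and Matsumura [5] have studied the noise in geodesic deviation. These calculations rely on a homogeneous background and on linearity. Our aim is to remove the first assumption, and to find out how much survives without the second.

The closest mathematical work comes from seismology. Colin de Verdière [6] showed that, in a damped and time-independent medium with stationary band-limited noise, the correlation is asymptotically the propagator composed with a pseudodifferential operator. The symbol of this operator is the noise power integrated along past rays. We borrow this idea. Here the geometry depends on time, there is neither damping nor a cutoff, and the noise starts abruptly. We also need control of the remainder strong enough to give pointwise formulae.

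White-noise sources on static manifolds appear in inverse problems [7], and covariances built from retarded and advanced propagators appear in [8]. On the non-linear side, Gubinelli, Koch and Oh [9] constructed the renormalised quadratic equation on the three-torus as the free field plus a smoother remainder. This is a version of the Da Prato-Debussche decomposition, which we also use.

### 1.1 Summary of main results

Our main result, stated in Section 3.2, extends Equation (1) to every globally hyperbolic spacetime. It locates the singularities of the covariance and gives the coefficient of $1/r$ at short distance, Equation (8), and the jump across the lightcone, Equation (9). Both are fixed by the affine length of null geodesics.

The second result, in Section 3.4, is non-linear. With probability one, the energy per mode at high frequency is $D/2$ times this affine length. The exceptional set of realisations does not depend on the metric or on the force, so both may depend on the field in any way, provided they have the stated regularity.

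We also show that correlations at timelike separation are absent exactly when Huygens' principle holds, and we evaluate the massive integrals left open in [1], Equation (13).

Section 2 sets up the problem, Section 3 contains the results and their consequences, and Section 4 discusses their limits. The proofs of the two general results are in Appendices A–C.

### Conventions

We set $c=1$ and use signature $(+---)$. The retarded Green's function is normalised so that in the flat massless case it is $\delta(t-r)/4\pi r$. We write $H^s$ for the $L^2$ Sobolev spaces on a time slice.

## 2 Background

### 2.1 The stochastic field on a curved spacetime

Let $(M,g)$ be a smooth, four-dimensional, globally hyperbolic spacetime, and $\Sigma_0$ any smooth spacelike Cauchy surface. By a theorem of Bernal and Sánchez [10], we can write $M=\mathbb R\times\Sigma$ with

$$
g=N^2dt^2-h_t ,\qquad \Sigma_0=\{t=0\}, \tag{2}
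$$

and with every slice $\Sigma_t$ a Cauchy surface. On $M_+=\{t>0\}$ we consider

$$
(\Box_g+V)\phi=\xi,\qquad \xi=\sqrt D\,(N\sqrt h)^{-1/2}\,\dot W . \tag{3}
$$

Here $V$ is any smooth real function, which can include a mass and a curvature coupling. The process $\dot W$ is unit white noise with respect to $dt\,d^3x$, where $d^3x$ is a fixed smooth density on $\Sigma$. The covariance of $\xi$ is then $D$ times the invariant delta function.

For vanishing data on $\Sigma_0$, the covariance of the field is

$$
\mathcal C(x,y)=D\int_{M_+}d\mathrm{vol}_z\;G_R(x,z)\,G_R(y,z). \tag{4}
$$

This is a well-defined distribution, because the causal past of a compact set meets $\{t\ge0\}$ in a compact set.

### 2.2 Affine depth

For $x\in M_+$ and a future-directed null vector $k$ at $x$, define $\lambda(x,k)>0$ by

$$
\exp_x(-\lambda k)\in\Sigma_0 . \tag{5}
$$

Every inextendible null geodesic crosses $\Sigma_0$ once and transversally. Hence $\lambda$ is smooth, whether or not the past lightcone has caustics. It is homogeneous of degree $-1$ in $k$.

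An observer with four-velocity $e_0$ assigns to each unit spatial direction $n$ the *affine depth*

$$
L(x,n)=\lambda(x,e_0+n). \tag{6}
$$

In the setting of Equation (1), $L=t$ in every direction.

## 3 Stochastic scalar on an arbitrary background

### 3.1 Transport of the wave action

We first describe the mechanism. A wave packet with spatial momentum $p$ has coordinate frequency $\omega=N|p|$, where $|p|$ is measured with $h_t$. Its wave action $\mathfrak n$, the classical analogue of an occupation number, is carried along null geodesics and fed by the noise:

$$
\partial_t\mathfrak n+\{\omega,\mathfrak n\}=\frac{DN^2}{2\omega}.
$$

Along the geodesic, the affine parameter advances by $N^2dt/\omega$. The solution that vanishes on $\Sigma_0$ is therefore

$$
\mathfrak n(x,k)=\tfrac12 D\,\lambda(x,k). \tag{7}
$$

The noise also excites pairs of waves with opposite momenta. Their contribution oscillates in time, and its leading effect comes from the instant at which the noise is switched on. Appendix A makes both statements precise, to all orders in the frequency.

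### 3.2 Correlators in position space

Let $\sigma(x,y)$ be half the squared geodesic interval, positive for timelike separation, and let $\Delta(x,y)$ be the van Vleck determinant. We call two points *back-to-back* if they lie on two null geodesics that leave the same point of $\Sigma_0$ in opposite spatial directions, in the rest frame of $\Sigma_0$.

**Result 1.** *On any compact subset of $M_+\times M_+$ we have $\mathcal C=\mathcal C_d+\mathcal C_b$, with the following properties.*

*(a) $\mathcal C_d$ is smooth unless $x=y$ or the two points lie on a common null geodesic. $\mathcal C_b$ is smooth unless they are back-to-back.*

*(b) For a non-null vector $\zeta$ at $x$, as $\epsilon\to0$,*

$$
\mathcal C_d\big(x,\exp_x\epsilon\zeta\big)=\frac{D}{8\pi}\,\frac{\bar L(x,\zeta)}{\epsilon\sqrt{-\zeta^2}}\;\Theta(-\zeta^2)+O\!\left(\log\frac1\epsilon\right). \tag{8}
$$

*For spacelike $\zeta$, $\bar L$ is the average of $L(x,n)$ over the great circle $n\perp\zeta$, for any observer with $e_0\cdot\zeta=0$.*

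*(c) Suppose that $x\ne y$ lies on the future lightcone of $y$, within a causally convex normal neighbourhood, and put $k=\exp_y^{-1}x$. Near this pair of points,*

$$
\mathcal C_d(x,y)=\frac{D}{8\pi}\,\lambda(y,k)\,\Delta^{1/2}(x,y)\,\Theta(-\sigma)+\text{continuous}, \tag{9}
$$

*where the coefficient is extended smoothly off the cone.*

*(d) Smeared on two time slices with bumps of width $\epsilon$ and fixed integral, $\mathcal C_b$ is $O(\log 1/\epsilon)$.*

Nothing is assumed about the geometry between $\Sigma_0$ and the two points. The number $\lambda(y,k)$ in Equation (9) is the affine length from $\Sigma_0$ to $y$, divided by the affine length from $y$ to $x$.

If $x$ is not back-to-back with itself, Equation (8) holds for $\mathcal C$ itself. In every case, (d) shows that $\mathcal C_b$ is negligible against the $1/\epsilon$ term after smearing.

Let us compare with Equation (1). There $\bar L=t$, and Equation (8) gives $Dt/8\pi r$. On the cone $r=t-t'$, Equation (9) gives a jump of $Dt'/8\pi(t-t')$. The back-to-back points are those with $r=t+t'$. These reproduce the three singular features of Equation (1).

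Note that $V$ appears in neither leading coefficient. Note also that the coefficient of $1/r$ depends on the whole past lightcone and on $\Sigma_0$. In contrast with the divergence of a quantum Hadamard state, it cannot be removed by a subtraction built from the local geometry.

#### 3.2.1 Inside the lightcone

Equation (1) vanishes at timelike separation. In general, *$\mathcal C$ vanishes on all timelike-related pairs in $M_+$ if and only if $G_R$ does*, that is, if and only if Huygens' principle holds there.

To see this, apply the wave operator to Equation (4):

$$
(\Box_g+V)_y\,\mathcal C(x,y)=D\,G_R(x,y). \tag{10}
$$

Thus $G_R$ vanishes on any open set on which $\mathcal C$ vanishes.

Conversely, assume Huygens' principle. Take small open sets $O,O'\subset M_+$, with every point of $O'$ in the chronological past of every point of $O$. For $x\in O$, the function $G_R(x,\cdot)$ vanishes on $I^-(O')\cap M_+$. For $y\in O'$, the support of $G_R(y,\cdot)$ lies in $I^-(O')$. The integral in Equation (4) is therefore zero.

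Huygens' principle requires $V$ to take its massless, conformally coupled value, since otherwise the tail of $G_R$ is non-zero at coincidence [11]. Timelike correlations are thus the generic situation. We now compute them in two cases.

### 3.3 Exact solutions

#### 3.3.1 Massive field

Take Minkowski space with $V=m^2$, and write $t_+=t+t'$ and $t_-=|t-t'|$. For a mode of energy $E$, the product formula for sines gives

$$
\int_0^{\min(t,t')}\!ds\,\frac{\sin E(t-s)\,\sin E(t'-s)}{E^2}=\frac14\int_{t_-}^{t_+}dw\,(t_+-w)\frac{\sin Ew}{E}.
$$

Summing over modes,

$$
\mathcal C=\frac D4\int_{t_-}^{t_+}dw\,(t_+-w)\,G_R(w,r), \tag{11}
$$

where

$$
4\pi r\,G_R(w,r)=\delta(w-r)-\Theta(w-r)\frac{mrJ_1(m\tau)}{\tau},\qquad \tau=\sqrt{w^2-r^2}.
$$

We need two antiderivatives of $G_R$. Put $b=\sqrt{(w-r)/(w+r)}$ and $f_j=b^jJ_j(m\tau)$, and define

$$
F_1(w)=\Theta(w-r)\Big[f_0+2\sum_{j\ge1}f_{2j}\Big],\qquad
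F_2(w)=\Theta(w-r)\,\frac2m\sum_{j\ge0}(2j+1)f_{2j+1}. \tag{12}
$$

These are Neumann series of the type that defines Lommel's functions of two variables [12]. They converge factorially, because $|f_j|\le (m(w-r)/2)^j/j!$.

The Bessel recurrences give $\partial_wf_j=\frac m2(f_{j-1}-f_{j+1})$, so both series telescope when differentiated. For $w>r$,

$$
F_1'=\tfrac m2(f_{-1}+f_1)=-\frac{mrJ_1(m\tau)}{\tau},\qquad F_2'=F_1 .
$$

At $w=r$, $F_1$ jumps by one and $F_2$ is continuous. Hence $F_1'=4\pi rG_R$ and $F_2'=F_1$ as distributions. Integrating Equation (11) by parts,

$$
\mathcal C(x,y)=\frac{D}{16\pi r}\Big[F_2(t_+)-F_2(t_-)-(t_+-t_-)F_1(t_-)\Big]. \tag{13}
$$

This holds for every mass and every separation. As $m\to0$, we have $F_1\to\Theta(w-r)$ and $F_2\to(w-r)\Theta(w-r)$, and Equation (1) follows.

At spacelike separation only $F_2(t_+)$ survives. Since the time integral of $G_R$ is the Yukawa potential, $F_1(\infty)=e^{-mr}$, and so $\mathcal C\sim Dt_+e^{-mr}/16\pi r$ at late times.

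#### 3.3.2 Expanding universes

Consider $g=a^2(\eta)(d\eta^2-d\underline x^2)$, with the noise starting at $\eta_0$. The rescaled field $a\phi$ obeys a flat-space wave equation, driven by white noise of strength $Da^2$.

For the massless, conformally coupled field this equation has no potential. The noise emitted at time $\eta''$ then contributes $1/8\pi r$ to the overlap of the two Green's functions when $|\eta-\eta'|<r<\eta+\eta'-2\eta''$, and nothing otherwise. Therefore

$$
\mathcal C=\frac{D\,\Theta(r-|\eta-\eta'|)}{8\pi\,a(\eta)a(\eta')\,r}\int_{\eta_0}^{\infty}d\eta''\,a^2(\eta'')\,\Theta(\eta+\eta'-r-2\eta''). \tag{14}
$$

This gives an independent check of Result 1. The affine parameter is $\int a^2d\eta$, so $L=a^{-1}\int_{\eta_0}^\eta a^2d\eta''$. On the cone, $\Delta^{1/2}=\int_{\eta'}^{\eta}a^2d\eta''/\big(a(\eta)a(\eta')r\big)$. Equations (8) and (9) both agree with Equation (14).

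Tensor modes are instead minimally coupled. In a matter-dominated universe, $a\propto\eta^2$, the Green's function of $a\phi$ is

$$
\frac{\delta(\eta-\eta''-r)}{4\pi r}+\frac{\Theta(\eta-\eta''-r)}{4\pi\eta\eta''}.
$$

If $y$ is in the chronological past of $x$, only the spatially constant tail of the Green's function of $x$ enters Equation (4). The spatial integral of the Green's function of $y$ is $(\eta'^3-\eta''^3)/3\eta'\eta''$. In terms of cosmic time $t\propto\eta^3$, we find

$$
\mathcal C=\frac{D}{12\pi\eta^3\eta'^3}\int_{\eta_0}^{\eta'}d\eta''\,\eta''^2(\eta'^3-\eta''^3)=\frac{D}{72\pi}\,\frac{(t'-t_0)^2}{t\,t'} . \tag{15}
$$

Gravitational wave amplitudes in such a universe are correlated throughout the interior of the lightcone.

### 3.4 Energy production with interactions

We now allow for interactions and backreaction, by considering

$$
(\Box_g+V)\phi+F=\xi . \tag{16}
$$

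The metric, the potential and the force $F$ may all depend on $\phi$, and hence on the noise. The field need not be Gaussian, so we study single realisations.

Fix a time $t>0$. Let $\chi(x,p)$ be a smooth window, compactly supported in a coordinate chart and away from $p=0$. The corresponding filter at frequency $\Lambda$ is

$$
\chi_\Lambda f(x)=\int\frac{d^3p}{(2\pi)^3}\,e^{ip\cdot x}\,\chi(x,p/\Lambda)\,\widehat{\vartheta f}(p),
$$

where $\vartheta$ is a cutoff equal to one near the spatial support of $\chi$. With $\partial_n=N^{-1}\partial_t$, the energy of the waves selected by the window is $\frac12\|\mathcal A_\Lambda\|^2$, where

$$
\mathcal A_\Lambda=\Lambda\,(|p|\chi)_\Lambda\,\phi+i\chi_\Lambda\,\partial_n\phi .
$$

The norm is that of $L^2(\Sigma_t)$, and $L$ below refers to the observer normal to $\Sigma_t$.

**Result 2.** *Fix $t$ and $\chi$. There is a set of realisations of $W$, of probability one, on which the following holds simultaneously for*

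- *every smooth $V$ and every smooth metric of the form (2) whose slices are Cauchy surfaces;*
- *every force $F\in L^1_{\rm loc}+L^1_tH^{-3/2}_{\rm loc}$ on $[0,t]\times\Sigma$;*
- *all initial data in $H^{-1/2}_{\rm loc}\times H^{-3/2}_{\rm loc}$.*

*As $\Lambda\to\infty$ through the integers, the solution of Equation (16) satisfies*

$$
\frac{1}{2\Lambda^3}\|\mathcal A_\Lambda\|^2\longrightarrow\int\frac{d^3x\,d^3p}{(2\pi)^3}\,|\chi|^2\;\frac D2\,L(x,n), \tag{17}
$$

$$
\frac1\Lambda\|\chi_\Lambda\phi\|^2\longrightarrow\int\frac{d^3x\,d^3p}{(2\pi)^3}\,|\chi|^2\;\frac{D\,[L(x,n)+L(x,-n)]}{4|p|^2}, \tag{18}
$$

*where $n$ is the direction of $p$, and $L$ is computed in the metric under consideration.*

The order of the quantifiers is what makes this a non-linear statement. Given a solution of a non-linear equation, we can evaluate the metric and the force on that solution and apply the result to them. Their dependence on the noise need not even be causal. This matters in gravity, where the lapse may be fixed by an elliptic equation or by a gauge choice.

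The reason for this uniformity is a counting argument, given in Appendix C. The window contains of order $\Lambda^3$ modes, so deviations from the mean are extremely unlikely. There are too few smooth metrics for any of them to exploit such a deviation.

For a field in $H^{-1/2}$, the left-hand side of Equation (18) tends to zero, whilst the right-hand side is positive. Taking countably many windows, we conclude that *almost surely $\phi(t)$ is not in $H^{-1/2}$, and so is not square-integrable, on any open subset of $\Sigma_t$.* No non-linearity can produce a regular solution if its force is a locally integrable function and its metric is smooth.

The exponent $-3/2$ cannot be lowered. A friction force $\gamma\dot\phi$ in flat space lies in $H^{-3/2-\delta}_{\rm loc}$ for every $\delta>0$. It changes the high-frequency energy per mode from $Dt/2$ to $D(1-e^{-\gamma t})/2\gamma$.

The proof of Equation (18) uses the force only through the regularity of the difference from the free field, and $H^{-1/2}$ suffices. For the renormalised quadratic equation of [9], this difference has positive Sobolev regularity. Equation (18) therefore holds for that theory too, up to its existence time.

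### 3.5 Implications for CQ gravity

Following [1], we model the two gravitational wave polarisations as independent scalars, with the energy of each multiplied by $1/4\pi G$. Equation (17) then gives the high-frequency background per unit solid angle, at locally measured angular frequency $\nu$:

$$
\frac{d\rho_{GW}}{d\ln\nu\;d^2n}=\frac{D\,\nu^3}{32\pi^4G}\,L(x,n). \tag{19}
$$

**Expansion.** In a spatially flat FLRW universe, $L=a^{-1}\int a\,dt$. This is the redshifted background considered in [4]. It can be bounded without knowing the expansion history.

Suppose that the universe expands and that its pressure-to-density ratio stays in $[-1,1]$. When the scale factor was a fraction $s$ of its present value, the Friedmann equations give $H_0\le H\le H_0s^{-3}$. If the noise starts at $s_0$, then $L=\int_{s_0}^1ds/H$, and

$$
\frac{1-s_0^4}{4H_0}\le L\le\frac{1-s_0}{H_0}. \tag{20}
$$

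For noise that starts early, expansion lowers the flat-space estimate $L=1/H_0$ by at most a factor of about four.

**Black holes.** Consider a static observer at radius $r$ outside a Schwarzschild black hole, with $f(r)=1-2GM/r$ and $\Sigma_0$ a static slice. Conservation of the Killing energy gives

$$
L=f(r)^{-1/2}\int_0^t f\big(r(t')\big)\,dt', \tag{21}
$$

where $r(t')$ is the radius of the ray at time $t'$.

For rays that escape to infinity when traced backwards, $L\sim t/\sqrt{f(r)}$ at late times. For rays that approach the horizon, the integrand decays exponentially and $L$ saturates. The outgoing radial ray, for example, has $L\to(r-2GM)/\sqrt{f(r)}$. The black hole thus casts a shadow in which the anomalous heating stops. Past lightcones in this spacetime develop caustics, which our results allow.

## 4 Discussion

We have shown that the diffusion of a stochastic scalar is governed, at short distances and along the lightcone, by the affine length of null geodesics. The $1/r$ scaling of the flat-space covariance is universal. Its linear growth in time is a special case, since $L$ can saturate or depend on direction. Its vanishing inside the lightcone is exceptional, and fails both for massive fields and for tensor modes in a matter-dominated universe.

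Result 2 restricts the ways in which a hybrid theory could avoid its large short-distance fluctuations. Smooth backreaction acts only through $L$, and an integrable self-interaction has no effect on the leading spectrum. A mechanism that softens the spectrum must involve a non-smooth metric, or a force outside our class, such as friction.

There are three limitations. First, in full CQ gravity the metric is itself the rough field, so our smoothness assumption describes only its coarse-grained part. Renormalised cubic forces also lie outside the hypotheses. Second, on inhomogeneous backgrounds Equation (19) treats the polarisations as scalars, and does not address the constraints or the positivity of the tensor noise discussed in [4]. Third, the general results are asymptotic in frequency, and we have not included the quantum sector. Since friction sits exactly at the threshold of Result 2, a natural next step is to determine whether quantum backreaction generates a force of that strength.

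## A The covariance as an operator

### Reduction

The field in a compact set depends only on the coefficients and the noise in its causal past. We enclose the projection of this past in a relatively compact domain of $\Sigma$ with smooth boundary, and pass to the double of the domain. We extend the coefficients smoothly and the noise independently. By finite propagation speed, we may thus assume that $\Sigma$ is compact and that $t$ ranges over a finite interval.

Put $\rho=\sqrt h/N$ and $u=\sqrt\rho\,\phi$. Multiplying Equation (3) by $\sqrt\rho\,N^2$ gives

$$
\ddot u+Au=\sqrt D\,N\dot W,\qquad A=-\partial_iN^2h^{ij}\partial_j+q, \tag{22}
$$

with $q$ smooth and real. The operator $A$ is self-adjoint with respect to $d^3x$, and has principal symbol $\omega^2$. The covariance and Green's function of $\phi$ are those of $u$ multiplied by $\rho^{-1/2}$ at each point.

We write $\Psi^j$ for classical pseudodifferential operators of order $j$ that depend smoothly on $t$. The symbol $\simeq$ means equality up to a smooth kernel. A bar, $T$ and $\dagger$ denote the complex conjugate, transpose and adjoint.

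Choose a constant $c$ with $A+c\ge1$, and let $\Omega=(A+c)^{1/2}$. We use the symbol calculus and the following standard facts [13, 14].

- $\Omega^s$ is a real operator in $\Psi^s$ with principal symbol $\omega^s$ (Seeley's theorem).
- If $B-\Omega\in\Psi^0$, the propagator $U(t,s)$ of $\partial_t+iB$ is bounded on every Sobolev space, and carries singularities along the Hamiltonian flow of $\omega$. This is the null geodesic flow.
- For small $|t-s|$, $U(t,s)$ has the geometrical optics form used in Equation (28).

### Separating positive and negative frequencies

We use Taylor's decoupling procedure, which also underlies the construction of Hadamard states [13, 15]. Let $z=(\Omega^{1/2}u+i\Omega^{-1/2}\dot u)/\sqrt2$. Then

$$
\dot z=(-i\Omega+Q_1)z+Q_0\bar z+i\sqrt{D/2}\;\Omega^{-1/2}N\dot W,
$$

where

$$
2Q_{1,0}=(\partial_t\Omega^{1/2})\Omega^{-1/2}\pm(\partial_t\Omega^{-1/2})\Omega^{1/2}+ic\,\Omega^{-1}.
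$$

The first two terms have principal symbols $\dot\omega/2\omega$ and $\mp\dot\omega/2\omega$. They cancel in $Q_1$, so $Q_1\in\Psi^{-1}$ and $Q_0\in\Psi^0$.

Now set $\psi=z+R\bar z$ with $R\in\Psi^{-1}$. The equation for $\psi$ decouples from $\bar\psi$ if

$$
i(\Omega R+R\Omega)\simeq-Q_0-\dot R+Q_1R-R\bar Q_1+R\bar Q_0R .
$$

At leading order the left-hand side multiplies the symbol of $R$ by $2i\omega$, and the terms involving $R$ on the right are of lower order. We can therefore solve order by order and sum asymptotically. Removing a finite-rank smoothing part makes $\|R\|<1$, so that $z=(1-R\bar R)^{-1}(\psi-R\bar\psi)$.

Up to smoothing operators acting on $\psi$ and $\bar\psi$, we obtain

$$
\dot\psi=-iB\psi+Z\dot W,\qquad u=Y\psi+\bar Y\bar\psi, \tag{23}
$$

with

$$
B=\Omega+iQ_1+iR\bar Q_0,\qquad Z=\sqrt D\,Z_0N,\qquad Z_0=\tfrac{i}{\sqrt2}(1-R)\Omega^{-1/2}.
$$

Here $B-\Omega\in\Psi^{-1}$, and $Y\in\Psi^{-1/2}$ has principal symbol $(2\omega)^{-1/2}$. By Duhamel's formula, the omitted operators change the propagator only by a smooth kernel.

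### Second moments

Let $\mathcal N=\mathbb E[\psi\psi^\dagger]$ and $\kappa=\mathbb E[\psi\psi^T]$. Both vanish at $t=0$, and Itô's lemma gives

$$
\dot{\mathcal N}+iB\mathcal N-i\mathcal NB^\dagger\simeq ZZ^\dagger,\qquad
\dot\kappa+iB\kappa+i\kappa B^T\simeq ZZ^T. \tag{24}
$$

On an operator in $\Psi^j$, the left-hand side of the first equation preserves the order and acts on the principal symbol as $\partial_t+\{\omega,\cdot\}$. We solve this transport equation with zero initial data at each order, and sum asymptotically. The error solves the same equation with smooth source and data, so it is smooth by Duhamel's formula.

Thus $\mathcal N\in\Psi^{-1}$. Since $ZZ^\dagger$ has principal symbol $DN^2/2\omega$, the principal symbol of $\mathcal N$ is $\mathfrak n=D\lambda/2$. This proves Equation (7).

In the second equation, $\omega$ is even in $p$, so the left-hand side raises the order by one and multiplies the principal symbol by $2i\omega$. Solving algebraically at each order gives a symmetric solution $K\in\Psi^{-2}$. We restore the initial condition with a homogeneous solution:

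$$
\kappa(t)\simeq K(t)-U(t,0)K(0)U(t,0)^T. \tag{25}
$$

For $t\ge s$, the noise after time $s$ is independent of $\psi(s)$. Hence

$$
\mathbb E[u(t)u(s)^T]\simeq Y(t)U(t,s)\big[\mathcal NY^\dagger+\kappa Y^T\big](s)+\text{c.c.}
$$

Using Equation (25), and suppressing the factors of $\rho^{-1/2}$, we define $\mathcal C_b$ and $\mathcal C_d=\mathcal C-\mathcal C_b$ by

$$
\mathcal C_b=-Y(t)U(t,0)K(0)U(s,0)^TY(s)^T+\text{c.c.}, \tag{26}
$$

$$
\mathcal C_d\simeq Y(t)U(t,s)\big[\mathcal NY^\dagger+KY^T\big](s)+\text{c.c.}\qquad(t\ge s). \tag{27}
$$

## B Singularities in position space

### Location, and the back-to-back term

Pseudodifferential operators do not move singularities. Equation (27) is therefore singular only at points that coincide or are joined by the null geodesic flow.

We must also check that nothing happens across $t=s$ at distinct spatial points. There, $\mathcal C_d$ is smooth up to either side, and it is $C^1$ in $t$ because $u$ is. It solves the wave equation in $x$ up to a smooth term, by Equation (10) and because $G_R$ vanishes at spacelike separation. All its time derivatives therefore match across $t=s$.

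In Equation (26), the kernel of $K(0)$ is singular only at coincident points with opposite momenta. The two propagators carry these along back-to-back rays. This proves (a).

The operator in Equation (26) has total order $-\frac12-2-\frac12=-3$, so it maps $H^{-3/2}$ to $H^{3/2}$. A bump of width $\epsilon$ and fixed integral has squared $H^{-3/2}$ norm $O(\log1/\epsilon)$. This proves (d).

### Short distances

By symmetry, we may assume that $x=(t,\underline x)$ is no earlier than $y=(s,\underline y)$. For nearby points, Equation (27) has the form

$$
\mathcal C_d\simeq2\,\mathrm{Re}\int\frac{d^3p}{(2\pi)^3}\,e^{i(S-p\cdot\underline y)}\,\alpha . \tag{28}
$$

The phase solves $\partial_tS+\omega(t,\underline x,\nabla S)=0$, with $S=p\cdot\underline x$ at $t=s$. The amplitude $\alpha$ is a classical symbol of order $-2$. At coincidence its leading part is

$$
\frac{\mathfrak n}{2\omega\rho}=\frac{DL}{4\sqrt h\,|p|^2}.
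$$

Pass to an orthonormal frame for $p$, which absorbs the factor $\sqrt h$. For separation $\epsilon\zeta$, the phase is $|p|\Phi(n)$, where

$$
\Phi(n)=\mp\epsilon\big[(e_0+n)\cdot\zeta+O(\epsilon)\big]
$$

in $C^\infty$ on the sphere. Since $\zeta$ is not null, zero is a regular value of $\Phi/\epsilon$, uniformly for small $\epsilon$.

In the leading part of $\alpha$, the radial integral is $\pi\delta(\Phi)+i\,\mathrm{P}(1/\Phi)$. The amplitude is real up to $O(\epsilon)$, so the principal value contributes only $O(1)$ to the real part.

In the rest of $\alpha$, the radial integral is $O(1+|\log|\Phi||)$. Its integral over the sphere is $O(\log1/\epsilon)$. Therefore

$$
\mathcal C_d=\frac{D}{16\pi^2\epsilon}\int d^2n\;L(x,n)\,\delta\big((e_0+n)\cdot\zeta\big)+O\!\left(\log\frac1\epsilon\right). \tag{29}
$$

The integrand is $\lambda(x,k)\delta(k\cdot\zeta)$, which is homogeneous of degree $-2$ on the null cone. The integral is thus independent of the observer. It vanishes for timelike $\zeta$. For spacelike $\zeta$, choosing $e_0\cdot\zeta=0$ gives $2\pi\bar L/\sqrt{-\zeta^2}$. This proves (b).

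### The lightcone

The response of $u$ to an impulse at time $s$ is $G_++\text{c.c.}$, with $G_+\simeq Y(t)U(t,s)Z_0(s)$. Comparing with Equation (27),

$$
\mathcal C_d\simeq G_+X+\text{c.c.},\qquad X=Z_0^{-1}(\mathcal NY^\dagger+KY^T)\in\Psi^{-1}.
$$

The principal symbol of $X$ is $-i\mathfrak n=-iD\lambda/2$.

In a causally convex normal neighbourhood, the Hadamard form is $4\pi G_R=\Delta^{1/2}\delta(\sigma)+v\,\Theta(\sigma)$, with $v$ smooth [11]. Since $\partial_t\sigma>0$, the positive frequency part of $G_R$ is

$$
\frac1{4\pi}\int_0^\infty\frac{d\theta}{2\pi}\,e^{-i\theta\sigma}\big[\Delta^{1/2}+O(\theta^{-1})\big].
$$

On the cone, the wave $e^{-i\theta\sigma}$ has four-momentum $\theta k$ at $y$, and its spatial gradient does not vanish. To leading order, $X$ therefore multiplies it by $-iD\lambda(y,\theta k)/2=-iD\lambda(y,k)/2\theta$.

The remaining terms are $O(\theta^{-2})$ and give a continuous function. Adding the complex conjugate,

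$$
\mathcal C_d=-\frac{D\lambda\Delta^{1/2}}{8\pi^2}\int_0^\infty d\theta\,\frac{\sin\theta\sigma}{\theta}+\text{continuous}
=-\frac{D\lambda\Delta^{1/2}}{16\pi}\,\mathrm{sgn}\,\sigma+\text{continuous}.
$$

This is Equation (9), and proves (c).

## C The spectrum of a single realisation

We may again take $\Sigma$ compact. Indeed, we can exhaust a non-compact $\Sigma$ by countably many fixed domains. For each metric, the causal past of the window lies over one of them, so it suffices to prove the result on each double.

### A fixed metric

First take fixed coefficients, $F=0$ and zero initial data. By Appendix A and the symbol calculus,

$$
\mathcal A_\Lambda=\Lambda^{1/2}\Big[\beta_\Lambda\psi+\Lambda^{-1}(E_\Lambda\psi+E'_\Lambda\bar\psi)\Big],\qquad\beta=\frac\chi N\sqrt{\frac{2\omega}\rho}.
$$

The operators $E_\Lambda$ and $E'_\Lambda$ are uniformly bounded. They are localised at frequencies of order $\Lambda$, up to rapidly decaying smoothing terms.

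We have $\mathcal N\in\Psi^{-1}$, $|\beta|^2\sqrt h=2|\chi|^2|p|$ and $|p|\mathfrak n=DL/2$. The trace formula for pseudodifferential operators then gives

$$
\mathbb E\|\mathcal A_\Lambda\|^2=2e\Lambda^3+O(\Lambda^2),\qquad \sup_{\|f\|=1}\mathbb E|\langle f,\mathcal A_\Lambda\rangle|^2=O(1), \tag{30}
$$

where $e$ is the right-hand side of Equation (17).

The same calculation applies to $\Lambda\chi_\Lambda\phi$. Its leading term is $\Lambda^{1/2}\beta'_\Lambda(\psi+\bar\psi)$, with $\beta'=\chi(2\omega\rho)^{-1/2}$. The two diagonal terms have symbols $\mathfrak n(x,\pm p)$ and give $\Lambda^3$ times the right-hand side of Equation (18). The cross term is $O(\Lambda^2)$, because $\kappa$ has order $-2$ by Equation (25). The rest of the argument is identical for the two quantities, so we give it for $\mathcal A_\Lambda$.

We use Gaussian concentration [16]. Suppose that every unit linear functional of a centred Gaussian vector has variance at most $s^2$. Then its norm has variance at most $s^2$, and deviates from its mean by more than $R$ with probability at most $2e^{-R^2/2s^2}$. With Equation (30), this gives

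$$
\Lambda^{-3/2}\,\mathbb E\|\mathcal A_\Lambda\|\to\sqrt{2e},\qquad
\mathbb P\Big(\big|\|\mathcal A_\Lambda\|-\mathbb E\|\mathcal A_\Lambda\|\big|>\Lambda\Big)\le2e^{-c_1\Lambda^2}. \tag{31}
$$

### All metrics at once

Write $\mathsf b=(N,h,V)$. Almost surely,

$$
\|W\|_*=\sup_{s\le t}\|W(s)\|_{H^{-2}}
$$

is finite, and it has finite mean. With $\pi=\dot u-\sqrt DNW$, Equation (22) becomes

$$
\dot u=\pi+\sqrt DNW,\qquad\dot\pi=-Au-\sqrt D\dot NW .
$$

This system involves no stochastic integral, so it defines the solution for all $\mathsf b$ on a single event.

The energy estimate bounds $(u,\pi)$ in $H^{-2}\times H^{-3}$ by $C\|W\|_*$. The difference of the solutions for $\mathsf b$ and $\mathsf b'$ solves the same system with a source in $H^{-3}\times H^{-4}$. For a fixed, sufficiently large $k$, this source is bounded by $C\|\mathsf b-\mathsf b'\|_{C^k}\|W\|_*$. The filter costs at most four powers of $\Lambda$ on this space, so

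$$
\big|\|\mathcal A_\Lambda[\mathsf b]\|-\|\mathcal A_\Lambda[\mathsf b']\|\big|\le C\Lambda^4\,\|\mathsf b-\mathsf b'\|_{C^k}\,\|W\|_* . \tag{32}
$$

Equations (30)–(32) use only finitely many terms of each symbol expansion, and finitely many derivatives of $\mathsf b$. Their constants are therefore uniform on a $C^\infty$ neighbourhood of any given $\mathsf b$. Since $C^\infty$ is a separable metric space, countably many such neighbourhoods cover all smooth coefficients. We cut each into countably many sets bounded in $C^{k+16}$, and treat one such set $\mathcal B$.

By the Kolmogorov-Tikhomirov estimate [17], a bounded subset of $C^{k+j}$ in four dimensions has a $\delta$-net in $C^k$ with at most $\exp(C\delta^{-4/j})$ elements. Taking $j=16$ and $\delta=\Lambda^{-4}$ gives a net in $\mathcal B$ with at most $e^{C\Lambda}$ elements.

The probability that the deviation in Equation (31) exceeds $\Lambda$ at some point of the net is at most $2e^{C\Lambda-c_1\Lambda^2}$. This is summable in $\Lambda$, so almost surely it happens only finitely often.

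Equation (32) and its expectation show that moving from the net to any $\mathsf b\in\mathcal B$ costs only $O(1)$. Hence, almost surely,

$$
\sup_{\mathsf b\in\mathcal B}\big|\|\mathcal A_\Lambda[\mathsf b]\|-\mathbb E\|\mathcal A_\Lambda[\mathsf b]\|\big|=O(\Lambda)=o(\Lambda^{3/2}).
$$

Intersecting the countably many events proves Equations (17) and (18) for the free field, for all smooth coefficients simultaneously.

### Forces and initial data

This last step is deterministic. Write the solution of Equation (16) as $\phi=\phi_{\rm free}+\varphi$. Then $(\Box_g+V)\varphi=-F$, and $\varphi$ carries the initial data.

The wave evolution is bounded on $H^{s+1}\times H^s$ for every $s$. By real interpolation it is also bounded on the Besov space $B^{-1/2}_{2,\infty}\times B^{-3/2}_{2,\infty}$.

In three dimensions, Bernstein's inequality gives $L^1\subset B^{-3/2}_{2,\infty}$, and we also have $H^s\subset B^s_{2,\infty}$. The filter maps $B^s_{2,\infty}$ to $L^2$ with norm $O(\Lambda^{-s})$. By Duhamel's formula, uniformly in $\Lambda$,

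$$
\Lambda^{-3/2}\|\mathcal A_\Lambda[\varphi]\|\le C\Big(\|F\|_{L^1+L^1_tH^{-3/2}}+\|(\varphi,\partial_n\varphi)(0)\|_{H^{-1/2}\times H^{-3/2}}\Big).
$$

For smooth forces and data, $\varphi$ is smooth and the left-hand side tends to zero. These are dense in the spaces on the right, so it tends to zero in general. The same holds for $\Lambda\chi_\Lambda\varphi$. Adding $\varphi$ therefore changes neither limit, which completes the proof of Result 2.
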